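\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem*{dblthm}{Doubling Theorem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Z}{\mathbb Z}
\newcommand{\p}{\partial}

\begin{document}

\title[Doubling and the isomorphism conjecture]{The Farrell-Jones
isomorphism conjecture for $3$-manifold groups by doubling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Roushon's theorem that the Fibered Isomorphism
Conjecture for pseudoisotopy, with finite wreath products, passes to a
closed $3$-manifold group from any quotient that is not virtually cyclic.
The proof rests on one elementary construction. Four copies of a compact
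orientable irreducible $3$-manifold with nonempty, possibly compressible,
boundary can be glued into an irreducible manifold whose boundary consists
of incompressible tori or, if one prefers, of incompressible surfaces of
genus two. For irreducible manifolds this replaces the splitting along
spheres and discs, the theorem on free products and the analysis of
$B$-groups. The original hypothesis on $B$-groups is not needed.
\end{abstract}

\keywords{$3$-manifold, fibered isomorphism conjecture, pseudoisotopy,
doubling, wreath product}
\subjclass[2020]{Primary: 57K30, 19D10. Secondary: 57N37.}

\maketitle
\tableofcontents

\section{Introduction}

Waldhausen showed that Haken $3$-manifold groups have vanishing Whitehead
group \cite{W}. The Fibered Isomorphism Conjecture (FIC) of Farrell and
Jones \cite{FJ} would explain such vanishing for all torsion free groups.
It predicts that the stable pseudoisotopy spectrum of a space is assembled
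from those of its covers with virtually cyclic deck subgroups. For
$3$-manifold groups the conjecture is a theorem, by geometrization and an
argument of Roushon (\cite{R1}, \cite{R2}). K\"uhl \cite{Ku} put this
argument in axiomatic form, and it is the one invoked in \cite{BFL} and
\cite{ELPUW}. Its central step is the main theorem of \cite{R1}, which
lifts the conjecture to $\pi_1(M)$ from a large quotient. That is how one
reaches closed graph manifolds, which need not admit nonpositive curvature.

In this paper we give a simpler proof of that theorem. The difficulty lies
in the compact submanifolds $N$ of noncompact covers of $M$, whose
boundary may be compressible and of any genus. In \cite{R1}, $N$ is split
along spheres and then, by repeated use of the Loop Theorem, along discs. A
theorem on free products is proved in order to reassemble the pieces. The
pieces with a torus in their boundary are handled by a theorem of Leeb
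\cite{Le}, and the others by a hypothesis: that the conjecture holds for the
so-called $B$-groups. This hypothesis was verified in \cite{R2} by gluing
along pseudo-Anosov maps and studying the torus decomposition of the
result; see also \cite[\S4.3.1]{Ku}.

We do not cut $N$ at all. We triangulate $\p N$ and double $N$ twice, first
along discs around the vertices and then along discs inside the triangles.
The result is irreducible, retracts onto $N$, and has incompressible torus
boundary, so Leeb's theorem applies to it. If the second doubling is made
along the edges instead, the result has incompressible boundary of genus
two. So if one grants the hypothesis on $B$-groups in the form used in
\cite{R1}, then hyperbolization and nonpositive curvature disappear from
the proof as well (Remark \ref{conditional}).

The closest earlier construction is the drilled double of Kielak and Linton
\cite[Proposition 2.3]{KL}, which also produces torus boundary. It needs
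$\p N$ to be incompressible, so a proof based on it would keep the
splitting along discs and the theorem on free products. One could instead
quote Bridson's theorem \cite[Theorem 4.3]{Br} that compact orientable
aspherical $3$-manifolds with boundary are locally CAT(0), but that amounts
to quoting the step in question. Our gluing is an instance of the
reflection trick of Davis \cite{D}, which in dimension three goes back to
Thurston. What we add is the choice of mirrors, which makes
incompressibility visible through an explicit retraction, and the resulting
proof. The outer frame of the argument, fibering over the quotient and
exhausting the covers, is Roushon's.

By a standing convention, the manifolds in \cite{R1} are orientable and
irreducible. For these our proof is complete at the end of Section
\ref{irreducible}. Section \ref{general} removes the convention by a known
argument, which uses geometrization.

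\section{The FIC and its inheritance properties}\label{fic}

Let $\mathcal P$ be the stable topological pseudoisotopy functor. Let
$\Gamma$ be a group and $\mathcal E$ a universal $\Gamma$-space for its
virtually cyclic subgroups; finite groups count as virtually cyclic. A free
$\Gamma$-CW complex $X$ gives a projection
$\rho\colon X\times_\Gamma\mathcal E\to\mathcal E/\Gamma$ and an assembly
map
$$\mathbb H(\mathcal E/\Gamma,\mathcal P(\rho))\longrightarrow
\mathcal P(X/\Gamma).$$
The group $\Gamma$ satisfies the {\it FIC} if this map is a weak
equivalence for every $X$ \cite[\S1.7]{FJ}.

\begin{defn}
A group $G$ satisfies the {\it FICwF} if $G\wr F=G^F\rtimes F$ satisfies
the FIC for every finite group $F$.
\end{defn}

We use the conjecture only through the next two published results.

\begin{prop}\label{inherit}
\begin{enumerate}
\item[(a)] {\rm \cite[Theorem A.8]{FJ}} The FIC passes to subgroups.
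\item[(b)] {\rm \cite[Theorem 7.1]{FL}} The FIC passes to direct limits of
directed systems, whose maps need not be injective.
\item[(c)] {\rm \cite[Proposition 2.2]{FJ}} Let $q\colon\Gamma\to\Gamma'$
be surjective. If the FIC holds for $\Gamma'$ and for $q^{-1}(V)$ for every
virtually cyclic $V\leq\Gamma'$, then it holds for $\Gamma$.
\end{enumerate}
\end{prop}

\begin{thm}\label{npc}
The FICwF holds for
\begin{enumerate}
\item[(a)] fundamental groups of closed Riemannian manifolds of nonpositive
sectional curvature;
\item[(b)] virtually poly-$\Z$ groups.
\end{enumerate}
\end{thm}

Both assertions originate with Farrell and Jones. For complete proofs see
the CAT(0) case of \cite[Theorem 1.1]{ELPUW} and \cite{UW}, together with
the passage from $A$-theory to pseudoisotopy in \cite[\S3]{ELPUW}. These
proofs involve no $3$-manifold topology. Part (b) is used only in Section
\ref{general}.

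The following consequences are standard (\cite{R1}, \cite{Ku},
\cite{ELPUW}). We include the proof.

\begin{lemma}\label{formal}
\begin{enumerate}
\item The FICwF passes to subgroups and to direct limits.
\item It passes to finite direct products.
\item It passes from a subgroup of finite index to the whole group.
\item Let $p\colon G\to H$ be surjective. If the FICwF holds for $H$ and
for $p^{-1}(C)$ whenever $C\leq H$ is trivial or infinite cyclic, then it
holds for $G$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $F$ be a finite group. The functor $-\wr F$ preserves injections and
direct limits, which gives (1). A group $\Gamma$ with a normal subgroup $K$
of finite index embeds in $K\wr(\Gamma/K)$ \cite[Theorem 2.6A]{DM}. Passing
to normal cores, we obtain:
\begin{itemize}
\item[$(*)$] if a finite index subgroup of $\Gamma$ satisfies the FICwF,
then $\Gamma$ satisfies the FIC.
\end{itemize}

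(2) Let $G_1,G_2$ satisfy the FICwF, put $\Gamma_i=G_i\wr F$, and let
$V_i\leq\Gamma_i$ be virtually cyclic. A finite index subgroup of
$V_1\times V_2$ embeds in $\Z^2$, which satisfies the FICwF by Theorem
\ref{npc}(a). So $V_1\times V_2$ satisfies the FIC by $(*)$. Apply
Proposition \ref{inherit}(c) to $V_1\times\Gamma_2\to\Gamma_2$ and then to
$\Gamma_1\times\Gamma_2\to\Gamma_1$. This gives the FIC for
$\Gamma_1\times\Gamma_2$, which contains $(G_1\times G_2)\wr F$.

(3) If $K$ has finite index in $G$, then $K^F$ has finite index in
$G\wr F$. Apply (2) and $(*)$.

(4) Let $q\colon G\wr F\to H\wr F$ be induced by $p$, and let
$V\leq H\wr F$ be virtually cyclic. Choose $h=(h_f)\in V\cap H^F$
generating a subgroup of finite index in $V$. After replacing $h$ by a
power, each $h_f$ is trivial or of infinite order. The group
$$q^{-1}(\langle h\rangle)\leq\prod_{f\in F}p^{-1}(\langle h_f\rangle)$$
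satisfies the FICwF by (1) and (2), and it has finite index in $q^{-1}(V)$.
Now apply $(*)$ and Proposition \ref{inherit}(c).
\end{proof}

\section{Statements of the Doubling Theorem and the Main Theorem}
\label{statements}

All $3$-manifolds are connected and smooth, and corners are rounded without
comment. A $3$-manifold is {\it irreducible} if every embedded $2$-sphere
in it bounds a ball. A boundary component is {\it incompressible} if its
inclusion is injective on fundamental groups. We recall two theorems, both
of which are also used in \cite{R1}.

\begin{thm}[{\cite[Theorem 3]{MSY}}]\label{msy}
Every covering space of an orientable irreducible $3$-manifold is
irreducible.
\end{thm}

\begin{thm}[{\cite[Theorems 3.2 and 3.3]{Le}}]\label{leeb}
A compact orientable irreducible $3$-manifold whose boundary is a nonempty
union of incompressible tori has a Riemannian metric of nonpositive
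sectional curvature that is flat near the boundary and makes the boundary
totally geodesic.
\end{thm}

Our construction is the following.

\begin{dblthm}
Let $N$ be a compact orientable irreducible $3$-manifold with nonempty
boundary, and let $g\in\{1,2\}$. Four copies of $N$ can be glued to form a
compact orientable irreducible $3$-manifold $N_g$ with nonempty boundary
such that
\begin{itemize}
\item $N$ is a retract of $N_g$;
\item every component of $\p N_g$ has genus $g$ and is a retract of $N_g$,
and so is incompressible.
\end{itemize}
\end{dblthm}

\begin{cor}\label{bounded}
A compact orientable irreducible $3$-manifold $N$ with nonempty boundary is
a retract of a closed nonpositively curved $3$-manifold. In particular,
$\pi_1(N)$ satisfies the FICwF.
\end{cor}

We can now state the theorem to be reproved.

\begin{mainthm}
Let $M$ be a closed $3$-manifold and let $H$ be a quotient of $\pi_1(M)$.
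If $H$ satisfies the FICwF and is not virtually cyclic, then $\pi_1(M)$
satisfies the FICwF.
\end{mainthm}

This contains the main theorem of \cite{R1}. There $H$ is required to
satisfy the FICwF, to have a nontrivial torsion free subgroup of finite
index, and to have no infinite cyclic subgroup of finite index. Such a
group is infinite, and so is not virtually cyclic. In addition \cite{R1}
assumes the FIC for $B$-groups. Let $\mathcal C$ be the class of compact
irreducible $3$-manifolds whose boundary is a nonempty union of
incompressible surfaces of genus at least two. A {\it $B$-group} is a group
with a finite index subgroup isomorphic to $\pi_1(Y)$ for some
$Y\in\mathcal C$. We make no assumption on these groups.

\begin{rem}\label{sum}
For any closed $3$-manifold $Y$, the group $\pi_1(Y\#T^3)$ contains
$\pi_1(Y)$ and maps onto $\Z^3$. So, read without the convention that $M$
is irreducible, the Main Theorem asserts the FICwF for every closed
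$3$-manifold group. This is why geometrization enters in Section
\ref{general}.
\end{rem}

\section{Proofs of the Doubling Theorem and its corollary}\label{doubling}

Let $N$ be a compact orientable $3$-manifold and $S\subset\p N$ a nonempty
compact subsurface, possibly disconnected. Write $D(N,S)$ for two copies of
$N$ glued by the identity of $S$. This is a compact orientable
$3$-manifold in which $S$ is properly embedded, and folding retracts it
onto $N$. Its boundary is the double of the closure of $\p N-S$. We need
the usual innermost disc argument.

\begin{lemma}\label{innermost}
Suppose that $N$ is irreducible, and that every simple closed curve in the
interior of $S$ which is null-homotopic in $N$ bounds a disc in $S$. Then
$D(N,S)$ is irreducible.
\end{lemma}

\begin{proof}
Otherwise, among the spheres that bound no ball and are transverse to $S$,
choose $\Sigma$ meeting $S$ in the fewest circles. There is at least one
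circle, since $N$ is irreducible. A circle innermost on $\Sigma$ bounds a
disc $\Delta\subset\Sigma$ properly embedded in one copy of $N$, and hence
also a disc $\Delta'\subset S$. The sphere $\Delta\cup\Delta'$ bounds a
ball in that copy. Push this ball, with whatever part of $\Sigma$ it
contains, through $\Delta'$ into the other copy. This isotopy removes
$\p\Delta$ from $\Sigma\cap S$ and creates no new intersections, a
contradiction.
\end{proof}

\begin{proof}[Proof of the Doubling Theorem]
Triangulate $\p N$ as a simplicial complex, and take the associated handle
decomposition
$$\p N=X_0\cup X_1\cup X_2.$$
Here $X_0$ consists of a small disc around each vertex. The set $X_1$
consists of a thin rectangle along each edge, joining the discs at its two
ends. The remainder $X_2$ consists of one hexagon in each triangle. Each
$X_i$ is a disjoint union of discs. For $g=1,2$, the sides of a component
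of $X_g$ lie alternately in $X_0$ and in $X_{3-g}$.

\medskip\noindent
{\bf Step 1. The two doublings.}
Put $N'=D(N,X_0)$. It is irreducible by Lemma \ref{innermost}. Its boundary
is $X_1'\cup X_2'$, where $X_i'$ is the double of $X_i$ along
$X_i\cap X_0$. Thus $X_1'$ is a disjoint union of annuli, $X_2'$ is a
disjoint union of pairs of pants, and the two have the same boundary
circles.

Each of these circles is the double of an arc joining two different discs
of $X_0$. It therefore crosses a properly embedded disc of $N'$ exactly
once, and so it is not null-homotopic in $N'$. A simple closed curve in an
annulus or a pair of pants either bounds a disc there or is parallel to a
boundary circle. Hence Lemma \ref{innermost} shows that
$$N_g=D(N',X'_{3-g})$$
is irreducible. Folding twice retracts $N_g$ onto $N$. The boundary of
$N_g$ is the double of $X_g'$, so its components are tori if $g=1$ and
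surfaces of genus two if $g=2$.

\medskip\noindent
{\bf Step 2. Retraction onto a boundary component.}
Put $S=X_{3-g}$. By construction, $N_g$ is the quotient of
$N\times\{0,1\}^2$ by
$$(x,0,b)\sim(x,1,b)\quad(x\in X_0),\qquad
(x,a,0)\sim(x,a,1)\quad(x\in S).$$
Each component of $\p N_g$ is the image of $Q\times\{0,1\}^2$ for a
component $Q$ of $X_g$. It suffices to find a retraction $r\colon N\to Q$
with
\begin{equation}\label{faces}
r(X_0)\subset X_0\cap Q,\qquad r(S)\subset S\cap Q,
\end{equation}
for then $r\times\mathrm{id}$ respects the gluing and descends to the
required retraction.

Call the components of $X_0$ and of $S$ {\it mirrors}. If two distinct
mirrors meet, then one belongs to $X_0$, the other belongs to $S$, and they
meet in an arc. These arcs are pairwise disjoint. A mirror that meets $Q$
does so in a single side. To each mirror $D$ we assign a side $s(D)$ of
$Q$, lying in $X_0$ or in $S$ according as $D$ does, so that
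\begin{itemize}
\item $s(D)=D\cap Q$ if $D$ meets $Q$;
\item $s(D)$ meets $s(D')$ if $D$ meets $D'$.
\end{itemize}
If $g=1$, then $Q$ is a rectangle, each of its sides in $X_0$ meets each of
its sides in $S$, and the second condition is automatic. If $g=2$, then $Q$
is a hexagon, and we first choose $s$ on the discs of $X_0$, subject to the
first condition. A rectangle $D$ of $S$ meets just two of these discs. Any
two sides of $Q$ in $X_0$, equal or not, are both adjacent to some side in
$S$, and we take such a side as $s(D)$. When $D$ meets $Q$, the side
$D\cap Q$ is such a side, and we take that one.

Now let $r$ be the identity on $Q$, and let it send each arc $D\cap D'$ to
the corner $s(D)\cap s(D')$. These definitions agree where both apply. On
each mirror $D$ the map $r$ is so far defined on a closed subset and takes
values in the interval $s(D)$. By Tietze's theorem it extends to a map
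$D\to s(D)$. This defines $r$ on $Q\cup X_0\cup S$, and \eqref{faces}
holds. Since $Q$ is a disc, Tietze's theorem extends $r$ over $N$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{bounded}]
Give $N_1$ the metric of Theorem \ref{leeb}. It is a product near the
boundary, so the closed manifold $D(N_1,\p N_1)$ is nonpositively curved.
This manifold retracts onto $N_1$ and hence onto $N$, so its fundamental
group contains $\pi_1(N)$. Apply Theorem \ref{npc}(a) and Lemma
\ref{formal}(1).
\end{proof}

\section{Proof of the Main Theorem: the irreducible case}
\label{irreducible}

\begin{lemma}\label{open}
If $W$ is a noncompact orientable irreducible $3$-manifold without
boundary, then $\pi_1(W)$ satisfies the FICwF.
\end{lemma}

\begin{proof}
Any compact subset of $W$ lies in the interior of a compact connected
$3$-dimensional submanifold. Add to this submanifold the finitely many
complementary components that have compact closure, and call the result
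$N$. Then $\p N\neq\emptyset$, and no component of $W-N$ has compact
closure. A sphere in the interior of $N$ bounds a ball $B$ in $W$. Each
component of $W-N$ misses $\p B$ and cannot lie in $B$, so it is disjoint
from $B$. Thus $B\subset N$, and $N$ is irreducible.

Consequently $W$ is exhausted by an increasing sequence of such
submanifolds, and $\pi_1(W)$ is the direct limit of their fundamental
groups. Apply Corollary \ref{bounded} and Lemma \ref{formal}(1).
\end{proof}

\begin{proof}[Proof of the Main Theorem for orientable irreducible $M$]
Let $p\colon\pi_1(M)\to H$ be the quotient map, and let $C\leq H$ be
trivial or infinite cyclic. As $H$ is not virtually cyclic, $C$ has
infinite index. So the cover of $M$ with fundamental group $p^{-1}(C)$ is
noncompact, and it is irreducible by Theorem \ref{msy}. By Lemma
\ref{open}, $p^{-1}(C)$ satisfies the FICwF. Lemma \ref{formal}(4)
completes the proof.
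\end{proof}

\begin{rem}\label{conditional}
The hypothesis on $B$-groups in \cite{R1} is worded for the FIC, but it is
applied there in the form that $\pi_1(Y)$ satisfies the FICwF for all
$Y\in\mathcal C$. Suppose this is granted. Since $N_2\in\mathcal C$ and
$\pi_1(N)\leq\pi_1(N_2)$, the last assertion of Corollary \ref{bounded}
follows at once. It covers $\Z^2=\pi_1(T^2\times[0,1])$, which is the only
case of Theorem \ref{npc} used in Lemma \ref{formal}. Theorems \ref{npc}
and \ref{leeb} then drop out of the proof above, which rests on Proposition
\ref{inherit} and Theorem \ref{msy} alone.
\end{rem}

\section{Proof of the Main Theorem: the general case}\label{general}

In view of Remark \ref{sum}, we prove the FICwF for the fundamental group
of every closed $3$-manifold $M$. The argument follows \cite{R1}, where the
treatment of free products is credited to an idea in \cite{FL}. We use the
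following facts about a closed orientable irreducible $3$-manifold.
\begin{itemize}
\item It is hyperbolic, is Seifert fibered, or contains a
$\pi_1$-injective embedded torus. This is Perelman's geometrization
theorem; see \cite{BBBMP}.
\item If it is Seifert fibered, then either its fundamental group is
virtually cyclic, or it is finitely covered by a circle bundle over a
closed orientable surface of positive genus \cite{S}.
\item If it contains a $\pi_1$-injective embedded torus, then either it is
finitely covered by a torus bundle over the circle, or it has finite covers
with arbitrarily large first Betti number (\cite{Lu}; see \cite{Ko} for a
short proof).
\end{itemize}

\begin{proof}[End of the proof of the Main Theorem]
By Lemma \ref{formal}(3) we may assume that $M$ is orientable.

\medskip\noindent
{\bf Case A.} $M$ is irreducible. By the facts above, $M$ is hyperbolic, or
$\pi_1(M)$ is virtually poly-$\Z$, or $M$ has a finite cover $M'$ whose
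fundamental group maps onto $\Z^2$. In the first two cases Theorem
\ref{npc} applies. In the third, $M'$ is irreducible by Theorem \ref{msy},
so Section \ref{irreducible} applies to $M'$ with $H=\Z^2$. Lemma
\ref{formal}(3) then gives the FICwF for $\pi_1(M)$.

\medskip\noindent
{\bf Case B.} $M$ is reducible. By the prime decomposition
\cite[Chapter 3]{He}, $\pi_1(M)=G_1*\cdots*G_k$, where each $G_i$ is $\Z$
or a group from Case A. The target of the natural surjection
$p\colon\pi_1(M)\to G_1\times\cdots\times G_k$ satisfies the FICwF by Lemma
\ref{formal}(2). Let $C$ be a trivial or infinite cyclic subgroup of it.
The map $p$ is injective on every conjugate of every $G_i$, so $p^{-1}(C)$
meets each such conjugate in a trivial or infinite cyclic group. By the
Kurosh subgroup theorem, $p^{-1}(C)$ is free. Being countable, it embeds in
the fundamental group of a handlebody of genus two, and so it satisfies the
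FICwF by Corollary \ref{bounded}. Apply Lemma \ref{formal}(4).
\end{proof}

\begin{thebibliography}{ELPUW}

\bibitem[BFL]{BFL} A. Bartels, F.T. Farrell and W. L\"uck, {\it The
Farrell-Jones Conjecture for cocompact lattices in virtually connected Lie
groups}, J. Amer. Math. Soc. {\bf 27} (2014), 339--388.

\bibitem[BBBMP]{BBBMP} L. Bessi\`eres, G. Besson, M. Boileau, S. Maillot
and J. Porti, {\it Geometrisation of $3$-manifolds}, EMS Tracts in Math.
13, 2010.

\bibitem[Br]{Br} M.R. Bridson, {\it On the subgroups of semihyperbolic
groups}, in: Essays on geometry and related topics, Monogr. Enseign. Math.
38, 2001, 85--111.

\bibitem[D]{D} M.W. Davis, {\it Groups generated by reflections and
aspherical manifolds not covered by Euclidean space}, Ann. of Math.
{\bf 117} (1983), 293--324.

\bibitem[DM]{DM} J.D. Dixon and B. Mortimer, {\it Permutation groups},
Grad. Texts in Math. 163, Springer, 1996.

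\bibitem[ELPUW]{ELPUW} N.-E. Enkelmann, W. L\"uck, M. Pieper, M. Ullmann
and C. Winges, {\it On the Farrell-Jones Conjecture for Waldhausen's
$A$-theory}, Geom. Topol. {\bf 22} (2018), 3321--3394.

\bibitem[FJ]{FJ} F.T. Farrell and L.E. Jones, {\it Isomorphism conjectures
in algebraic $K$-theory}, J. Amer. Math. Soc. {\bf 6} (1993), 249--297.

\bibitem[FL]{FL} F.T. Farrell and P.A. Linnell, {\it $K$-theory of solvable
groups}, Proc. London Math. Soc. {\bf 87} (2003), 309--336.

\bibitem[He]{He} J. Hempel, {\it $3$-manifolds}, Ann. of Math. Studies 86,
Princeton Univ. Press, 1976.

\bibitem[KL]{KL} D. Kielak and M. Linton, {\it Group rings of
three-manifold groups}, arXiv:2303.15907.

\bibitem[Ko]{Ko} S. Kojima, {\it Finite covers of $3$-manifolds containing
essential surfaces of Euler characteristic $=0$}, Proc. Amer. Math. Soc.
{\bf 101} (1987), 743--747.

\bibitem[K\"u]{Ku} P. K\"uhl, {\it Isomorphismusvermutungen und
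$3$-Mannigfaltigkeiten}, Diplomarbeit, M\"unster, 2008, arXiv:0907.0729.

\bibitem[Le]{Le} B. Leeb, {\it $3$-manifolds with(out) metrics of
nonpositive curvature}, Invent. Math. {\bf 122} (1995), 277--289.

\bibitem[Lu]{Lu} J. Luecke, {\it Finite covers of $3$-manifolds containing
essential tori}, Trans. Amer. Math. Soc. {\bf 310} (1988), 381--391.

\bibitem[MSY]{MSY} W. Meeks, L. Simon and S.-T. Yau, {\it Embedded minimal
surfaces, exotic spheres, and manifolds with positive Ricci curvature},
Ann. of Math. {\bf 116} (1982), 621--659.

\bibitem[R1]{R1} S.K. Roushon, {\it The Farrell-Jones isomorphism
conjecture for $3$-manifold groups}, J. K-Theory {\bf 1} (2008), 49--82;
arXiv:math/0405211.

\bibitem[R2]{R2} S.K. Roushon, {\it The isomorphism conjecture for
$3$-manifold groups and $K$-theory of virtually poly-surface groups}, J.
K-Theory {\bf 1} (2008), 83--93; arXiv:math/0408243.

\bibitem[S]{S} P. Scott, {\it The geometries of $3$-manifolds}, Bull.
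London Math. Soc. {\bf 15} (1983), 401--487.

\bibitem[UW]{UW} M. Ullmann and C. Winges, {\it On the Farrell-Jones
Conjecture for algebraic $K$-theory of spaces: the Farrell-Hsiang method},
Ann. K-Theory {\bf 4} (2019), 57--138.

\bibitem[W]{W} F. Waldhausen, {\it Algebraic $K$-theory of generalized free
products}, Ann. of Math. {\bf 108} (1978), 135--256.

\end{thebibliography}

\end{document}
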